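# Turing patterns with space varying diffusion coefficients: pattern selection for Legendre and general Sturm–Liouville eigenfunctions

Claude

*Autonomous unpublished manuscript*

## Abstract

The selection of small Turing patterns is studied on a square with separable, space varying diffusion. For the Legendre operator, stripes and spots have previously been analysed by a formal expansion in two modes of odd degree. We derive rigorous amplitude equations for general Sturm–Liouville eigenfunctions, with any number of species and of critical modes. We then classify the stable small patterns of the Legendre problem at the critical eigenvalue $n(n+1)$, whatever its multiplicity, for all kinetics with a nonzero quadratic coefficient. For every even $n$ there is exactly one stable pattern, and it consists of spots. For every sufficiently large odd $n$ there is none. We also find the sharp dependence of the Stuart–Landau coefficients on the wavenumber. If the diffusion coefficient vanishes at the boundary to order $\gamma\in(0,2)$, the self-coupling coefficient grows like $n^{\gamma/(2-\gamma)}$. If it does not vanish, the self-coupling converges to an explicit multiple of its homogeneous value. The Schnakenberg system is worked out in closed form.

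## 1 Introduction

Turing showed that diffusion can destabilize a uniform chemical equilibrium [1]. Linear analysis identifies the modes that grow, while the nonlinear terms decide which combination of them is stable. For constant diffusion on a square, the competition between stripes and spots reduces to a comparison of two cubic coefficients [2, 3].

In heterogeneous media the linear theory is well developed [4, 5]. Nonlinear results cover weakly varying diffusion [6], periodic coefficients [7] and curved surfaces [8, 9]. It is also known that geometry or boundary conditions can make the bifurcation transcritical [8, 10].

The closest work is that of Calderón-Barreto and Aragón [11], who considered the diffusion coefficient $1-x^2$. They obtained Stuart–Landau equations by a formal expansion in the modes $P_n(x)$ and $P_n(y)$, with $n$ odd, and deduced conditions for stripes and spots. They left open the extension to other Sturm–Liouville problems and the dependence of the outcome on the critical wavenumber. (The subject is also treated in the thesis [12], whose text we could not consult.)

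In this work we answer both questions for the classes of coefficients described below. There are three main results.

1. Theorem 2 is a selection criterion for critical eigenspaces of any dimension. It reduces stability to an algebraic problem that does not involve the kinetics.
2. Theorem 3 solves that problem for the Legendre operator, for all even and all large odd degrees. Arbitrary multiplicity matters here, because the two modes of [11] span the critical space only when $2n^2+2n+1$ is prime.
3. Theorem 4 gives the large wavenumber behaviour of the Stuart–Landau coefficients, with explicit constants, for diffusion coefficients $(1-x^2)^\gamma g(x)$.

Two ingredients have counterparts elsewhere. The cubic Bessel integral in Sec. 3.4 also fixes the amplitude of the localized radial spots of Lloyd and Sandstede [13] and of Hill [14]. The uniqueness step in Sec. 3.2 is the known fact that a cubic polynomial has at most one strict local minimum; see Ahmadi and Zhang [15].

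## 2 Linear analysis for spatially varying diffusion

On $\Omega=[-1,1]^2$, with zero flux at the boundary, consider
$$
\partial_t\mathbf u=-DA\mathbf u+\eta F(\mathbf u;\mu),\qquad
A=-\partial_x\big(\mathcal D(x)\partial_x\big)-\partial_y\big(\mathcal D(y)\partial_y\big).\tag{1}
$$
The vector $\mathbf u$ has any finite number of components, $D$ is a positive diagonal matrix, $F$ is smooth, and $\eta$ is a scale parameter. Until Sec. 3.4 we only require that $\mathcal D$ be measurable and satisfy
$$
c(1-x^2)^\gamma\le \mathcal D(x)\le C\qquad\text{for some }0\le\gamma<2.\tag{2}
$$
Here and below, $c$ and $C$ denote positive constants. Norms and inner products use Lebesgue measure normalized to total mass one.

The one-dimensional operator is defined by the form $\langle\mathcal Df',f'\rangle$ on its maximal domain. In (2) we may take $1<\gamma<2$. By the Cauchy–Schwarz inequality, $|f(x)|$ is then at most $C(1-x^2)^{(1-\gamma)/2}$ times the form norm of $f$. The form domain therefore embeds compactly in $L^2$, and continuously in some $L^p$ with $p>2$.

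This Sobolev inequality bounds the heat kernel by $Ct^{-N}$ for $t\le1$ and some $N$ [16, Sec. 2.4]. A bound of the same kind holds for the product kernel on $\Omega$. The Markov semigroup $e^{-tA}$ is analytic and compact on $L^p$ for $1<p<\infty$, with bounded eigenfunctions that do not depend on $p$ [16, Secs. 1.4, 2.1]. For large $p$, the domain of $(1+A)^{1/2}$ in $L^p$ embeds in $L^\infty$. Thus (1) is a smooth semilinear equation in the sense of Henry [17], even when $\mathcal D$ vanishes at the boundary.

Let $0=\rho_0<\rho_1<\cdots$ be the one-dimensional eigenvalues, with orthonormal eigenfunctions $\phi_0=1,\phi_1,\dots$. They are simple, because the Wronskian of two bounded solutions with zero flux vanishes. The eigenfunctions of $A$ are $\Phi_{ij}=\phi_i(x)\phi_j(y)$, with eigenvalues $\rho_i+\rho_j$.

Let $\mathbf u_0(\mu)$ be a smooth branch of uniform equilibria with Jacobian matrix $\mathbf J(\mu)$. We assume a nondegenerate Turing point at $\mu=0$:

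**(T)** There is $\rho_*>0$ such that, at $\mu=0$ and for $\sigma\ge0$, all eigenvalues of $B(\sigma,\mu)=\mathbf J(\mu)-\sigma\rho_*D$ have negative real part, except for a simple zero eigenvalue at $\sigma=1$. Its continuation $\Lambda(\sigma,\mu)$ satisfies
$$
\Lambda(\sigma,0)=-\ell(\sigma-1)^2+O(|\sigma-1|^3),\qquad \ell>0,\qquad\partial_\mu\Lambda(1,0)\ne0 .
$$

We use the growth rate $\lambda=\Lambda(1,\mu)$ as the parameter and write $B(\sigma)=B(\sigma,0)$. As in [11], a positive eigenvalue $\rho$ of $A$ is made critical by choosing $\eta=\rho/\rho_*$. After rescaling time by $\eta$, the linear part of (1) is $B(A/\rho,\mu)$.

Let $K=\ker(A-\rho)$, let $\Pi$ be the orthogonal projection onto $K$, and write $|z|$ for the $L^2$ norm on $K$. Put
$$
t_{is}=\langle\phi_i^2,\phi_s\rangle,\qquad \tau_n=t_{nn}.
$$
In a critical pair $(i,j)$ each index determines the other. Hence, for $z=\sum z_{ij}\Phi_{ij}\in K$,
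$$
\langle z^2,\Phi_{s0}\rangle=\sum z_{ij}^2\,t_{is},\qquad
\langle z^2,\Phi_{0s}\rangle=\sum z_{ij}^2\,t_{js}.\tag{3}
$$

### 2.1 Example: the Legendre operator

For $\mathcal D=1-x^2$ we have $\phi_n=\sqrt{2n+1}\,P_n$ and $\rho_n=n(n+1)$. The critical pairs solve
$$
(2i+1)^2+(2j+1)^2=4\rho+2 .
$$
The two-squares formula and the divisor bound [18, Theorems 278, 315] give
$$
\dim K=O(\rho^\varepsilon)\qquad\text{for every }\varepsilon>0.\tag{4}
$$

For $\rho=\rho_n$ we have $4\rho+2=2\big(n^2+(n+1)^2\big)$, whose odd prime factors are all congruent to $1$ modulo $4$. So $\dim K$ is exactly the number of divisors of $2n^2+2n+1$. For instance, at $n=3$ the mode $P_2(x)P_2(y)$ is critical together with $P_3(x)$ and $P_3(y)$.

Put $c_h=4^{-h}\binom{2h}{h}$. Adams' product formula [19] states that
$$
t_{i,2h}=\frac{(2i+1)\sqrt{4h+1}}{2i+2h+1}\,\frac{c_h^2\,c_{i-h}}{c_{i+h}},\qquad 0\le h\le i,\tag{5}
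$$
and that all other $t_{is}$ vanish. We need two consequences.

First, for $s=2h\le 2i$ and $v=2i+2$,
$$
\frac{t_{i+1,s}}{t_{is}}=\frac{(v+1)(v-s-1)(v+s)}{(v-1)(v-s)(v+s+1)} .
$$
The numerator minus the denominator equals $-2s(s+1)$. So $t_{is}$ decreases in $i$ to its limit $\sqrt{4h+1}\,c_h^2$. The sequence $(4h+1)c_h^2$ starts at $1$ and increases, because $(4h+5)(2h+1)^2=(4h+1)(2h+2)^2+1$. Therefore
$$
t_{is}\ge t_{i+1,s}\ge(2s+1)^{-1/2}\qquad(s\text{ even},\ s\le 2i).\tag{6}
$$

Second, inserting $c_h^2=(\pi h)^{-1}(1+O(1/h))$ in (5) gives, for $0<h<n$,
$$
t_{n,2h}^2=\frac{4}{\pi^2h}+\frac{2}{\pi^2(n-h)}+O\Big(\frac1n+\frac1{h^2}+\frac1{(n-h)^2}\Big).\tag{7}
$$
The terms with $h=0$ and $h=n$ are bounded. Summing recovers the known estimate
$$
\|\phi_n\|_4^4=\sum_s t_{ns}^2=\frac6{\pi^2}\log n+O(1).\tag{8}
$$

## 3 Nonlinear analysis for spatially varying diffusion

By a *pattern* we mean a steady state $\mathbf u\neq\mathbf u_0$ for which $|\lambda|$ and $\|\mathbf u-\mathbf u_0\|_\infty$ are sufficiently small. The required smallness may depend on $\rho$. *Stripes* are patterns that depend only on $x$ or only on $y$.

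A pattern is *stable* if the spectrum of its linearization lies in the open left half-plane, and *unstable* if some eigenvalue has positive real part. These properties imply nonlinear asymptotic stability and nonlinear instability, respectively [17, Sec. 5.1].

### 3.1 Centre manifold method

Expand
$$
F(\mathbf u_0+\mathbf v)=\mathbf J\mathbf v+\mathbf Q(\mathbf v,\mathbf v)+\mathbf C(\mathbf v,\mathbf v,\mathbf v)+\cdots
$$
with $\mathbf Q$ and $\mathbf C$ symmetric. Let $\mathbf V_\lambda$ and $\mathbf V^*_\lambda$ be right and left eigenvectors of $B(1,\mu)$ for the eigenvalue $\lambda$, with $\mathbf V^*_\lambda\cdot\mathbf V_\lambda=1$. The *quadratic coefficient* is
$$
q_\lambda=\mathbf V_\lambda^*\cdot\mathbf Q(\mathbf V_\lambda,\mathbf V_\lambda).
$$
We drop the subscript when $\lambda=0$.

The centre manifold theorem [17, Ch. 6] gives a locally invariant manifold, of any prescribed finite smoothness,
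$$
\mathbf u=\mathbf u_0+z\mathbf V_\lambda+\mathbf h(z,\lambda),\qquad
z=\Pi\big(\mathbf V^*_\lambda\cdot(\mathbf u-\mathbf u_0)\big)\in K,\qquad \mathbf h=O(|z|^2).
$$
It contains all patterns. The eigenvalues of a pattern near zero are those of the reduced equation, and the rest of its spectrum stays in the open left half-plane.

At $\lambda=0$ we have $\dot z=O(|z|^2)$, so $\partial_t\mathbf h=O(|z|^3)$. The second order terms of (1) then give
$$
\mathbf h(z,0)=-B(A/\rho)^{-1}\mathbf Q(\mathbf V,\mathbf V)\,z^2+O(|z|^3).
$$
Here $B(1)^{-1}$ means the inverse on the range of $B(1)$, extended by zero on $\mathbf V$. When this is substituted into the equation for $z$, the cubic terms involve the kinetics only through the scalar function
$$
r(\sigma)=\mathbf V^*\cdot\mathbf C(\mathbf V,\mathbf V,\mathbf V)-2\,\mathbf V^*\cdot\mathbf Q\big(\mathbf V,B(\sigma)^{-1}\mathbf Q(\mathbf V,\mathbf V)\big).\tag{9}
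$$
This proves the following statement.

**Proposition 1.** *Under (2) and (T), for every critical eigenvalue $\rho$, the amplitude equation is*
$$
\dot z=\lambda z+q_\lambda\Pi(z^2)+G(z)+R(z,\lambda),\qquad G(z)=\Pi\big[z\,r(A/\rho)(z^2)\big],\tag{10}
$$
*where $|R|+|z|\,|\partial_zR|=O(|z|^4+|\lambda||z|^3)$. Moreover $G=\frac14\nabla H$, where*
$$
H(z)=\langle z^2,r(A/\rho)z^2\rangle=\sum_{i,j\ge0}r\Big(\frac{\rho_i+\rho_j}{\rho}\Big)\langle z^2,\Phi_{ij}\rangle^2 .\tag{11}
$$

The function $r$ depends on neither $\mathcal D$ nor $\rho$. It is bounded and continuous outside any neighbourhood of $\sigma=1$. Near that point, $B(\sigma)^{-1}$ is an analytic matrix plus $\mathbf V(\sigma)\mathbf V^*(\sigma)^T/\Lambda(\sigma,0)$, where the eigenvectors are now continued in $\sigma$. Up to an analytic term, $r$ therefore equals
$$
-\frac{2}{\Lambda(\sigma,0)}\,\big[\mathbf V^*\cdot\mathbf Q(\mathbf V,\mathbf V(\sigma))\big]\,\big[\mathbf V^*(\sigma)\cdot\mathbf Q(\mathbf V,\mathbf V)\big].
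$$
Both brackets are $q+O(\sigma-1)$. Hence, for all $\sigma\ge0$ with $\sigma\ne1$,
$$
r(\sigma)=\frac{2q^2}{\ell(\sigma-1)^2}+O\Big(1+\frac1{|\sigma-1|}\Big).\tag{12}
$$
If $q=0$ the singularity is removable. If $q\ne0$, then $r$ is bounded below and has a double pole with a *positive* coefficient, whatever the kinetics.

Now take $\rho=\rho_n$ and $z=z_1\Phi_{n0}+z_2\Phi_{0n}$. Then
$$
z^2=z_1^2+z_2^2+\sum_{s\ge1}t_{ns}\big(z_1^2\Phi_{s0}+z_2^2\Phi_{0s}\big)+2z_1z_2\Phi_{nn}.
$$
It follows, for any value of $\dim K$, that
$$
\Pi(z^2)=\tau_n\big(z_1^2\Phi_{n0}+z_2^2\Phi_{0n}\big),\qquad H(z)=\alpha_n(z_1^4+z_2^4)+2\beta z_1^2z_2^2,\tag{13}
$$
with
$$
\alpha_n=\sum_{s\ge0}t_{ns}^2\,r(\rho_s/\rho_n),\qquad \beta=r(0)+2r(2).\tag{14}
$$
If $\dim K=2$, equation (10) without its remainder is the Stuart–Landau system
$$
\begin{aligned}
\dot z_1&=\lambda z_1+q_\lambda\tau_nz_1^2+\alpha_nz_1^3+\beta z_1z_2^2,\\
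\dot z_2&=\lambda z_2+q_\lambda\tau_nz_2^2+\alpha_nz_2^3+\beta z_1^2z_2 .
\end{aligned}\tag{15}
$$

The cross-coupling $\beta$ is the same for every medium and every $n$. For constant $\mathcal D$ the self-coupling is
$$
\alpha_{\rm hom}=r(0)+\tfrac12r(4).
$$
The sum corresponding to (14) in [11, Eq. (60)] starts at $s=n+1$. The lower terms must be kept; for example, $t_{n0}=1$.

### 3.2 Stability of the amplitude equations

For $z\in K$, let $M_z$ be the symmetric operator $v\mapsto\Pi(zv)$ on $K$. The Jacobian matrix of (10) is $S+\partial_zR$, where
$$
S=\lambda I+2q_\lambda M_z+G'(z)
$$
is symmetric.

For $0\le t\le1$, the eigenvalues of $S+t\,\partial_zR$ lie in the discs of radius $|\partial_zR|$ centred at the eigenvalues of $S$. By continuity in $t$, each connected component of this union of discs contains an eigenvalue of the Jacobian. One eigenvalue thus has real part at least $\max\operatorname{spec}S-2\dim K\,|\partial_zR|$. Consequently, along any sequence of patterns that are not unstable and have $(z,\lambda)\to0$,
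$$
S\le o(|z|^2)\,I.\tag{16}
$$

Assume $q\ne0$ and take such a sequence. After passing to a subsequence, one of two cases holds.

**The ratio $|z|/|\lambda|$ is bounded.** Put $\tilde w=-qz/\lambda\neq0$. The steady equation reads $\tilde w=\Pi(\tilde w^2)+o(|\tilde w|^2)$. So $\tilde w$ stays away from zero, and a subsequence converges to some $w\ne0$ with $\Pi(w^2)=w$.

Now $S/\lambda\to I-2M_w$, which has the eigenvalue $-1$ with eigenvector $w$. By (16), this forces first $\lambda>0$ and then $M_w\ge\frac12I$. Hence $w$ belongs to
$$
\mathcal S=\big\{w\in K:\ \Pi(w^2)=w,\ \ M_w\ge\tfrac12I\big\}.
$$

**The ratio $\lambda/|z|$ tends to zero, and $z/|z|\to e$.** Dividing the steady equation by $|z|^2$ gives $\Pi(e^2)=0$. Therefore $\langle M_ze,e\rangle=\langle z,\Pi(e^2)\rangle=0$ exactly, and
$$
\langle Se,e\rangle=\lambda+\big(3H(e)+o(1)\big)|z|^2 .
$$
In the radial direction we have
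$$
\langle Sz,z\rangle=\lambda|z|^2+2q_\lambda\langle z^2,z\rangle+3H(z),
$$
while the steady equation gives $\lambda|z|^2+q_\lambda\langle z^2,z\rangle+H(z)=o(|z|^4)$. Eliminating the middle term,
$$
\langle Sz,z\rangle/|z|^2=-\lambda+\big(H(e)+o(1)\big)|z|^2 .
$$
Adding the two Rayleigh quotients cancels $\lambda$, and (16) yields $H(e)\le0$.

**Existence and uniqueness.** Suppose that $w\in\mathcal S$ satisfies $M_w>\frac12I$. Then $I-2M_w$ is negative definite. The implicit function theorem, applied to the equation for $\tilde w$, gives a locally unique branch $\tilde w=w+O(\lambda)$, and this branch is stable for $\lambda>0$.

If $w'$ is any element of $\mathcal S$, then $(M_w+M_{w'})(w-w')=w-w'$. Since $M_w+M_{w'}>I$, we get $w'=w$. We have proved the selection criterion.

**Theorem 2.** *Assume (2), (T) and $q\ne0$, and suppose that*
$$
H(e)>0\quad\text{for every nonzero }e\in K\text{ with }\Pi(e^2)=0.\tag{17}
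$$

*(a) Patterns that are not unstable have $\lambda>0$ and $c\lambda\le|z|\le C\lambda$. The distance from $-qz/\lambda$ to $\mathcal S$ tends to zero with $\lambda$.*

*(b) If $\mathcal S$ is empty, every pattern is unstable.*

*(c) If some $w\in\mathcal S$ has $M_w>\frac12I$, then for each small $\lambda>0$ there is a stable pattern*
$$
\mathbf u=\mathbf u_0-\frac\lambda q\,w\,\mathbf V+O(\lambda^2).
$$
*Every pattern not on this half-branch is unstable.*

The set $\mathcal S$ depends only on $\mathcal D$ and $\rho$. We record three consequences of these computations for $\rho=\rho_n$.

**(i) The set $\mathcal S$.** Every $w\in K$ satisfies $\langle M_w\Phi_{n0},\Phi_{n0}\rangle=\tau_nw_{n0}$. Thus $\mathcal S$ is empty when $\tau_n=0$. When $\tau_n\ne0$, the spotted profile
$$
w_n=\big(\phi_n(x)+\phi_n(y)\big)/\tau_n\tag{18}
$$
satisfies $\Pi(w_n^2)=w_n$ by (13). If also $\dim K=2$, then $M_{w_n}=I$ and (17) is vacuous, so part (c) applies.

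**(ii) Stripes, for any $q$ and any multiplicity.** For stripes we may take $z=z_1\Phi_{n0}$, and then $\lambda+q_\lambda\tau_nz_1+\alpha_nz_1^2=o(z_1^2)$. Consider the diagonal entries of $S$ at $\Phi_{n0}$ and $\Phi_{0n}$.

If $q\tau_n\ne0$, they are $-\lambda+o(\lambda)$ and $\lambda+o(\lambda)$, with $|\lambda|$ comparable to $|z_1|$. If $q\tau_n=0$, then $q_\lambda\tau_n=O(\lambda)$, and they are $(2\alpha_n+o(1))z_1^2$ and $(\beta-\alpha_n+o(1))z_1^2$. By (16),
$$
\text{stripes are unstable unless }\ q\tau_n=0\ \text{ and }\ \beta\le\alpha_n\le0.\tag{19}
$$

**(iii) The classical case.** Let $\dim K=2$, $q\tau_n=0$ and $\alpha_n\notin\{0,\pm\beta\}$. Then $G$ vanishes only at zero, so patterns satisfy $|z|^2=O(|\lambda|)$. After scaling $z$ by $|\lambda|^{1/2}$, all equilibria of the limiting cubic system are hyperbolic, and they persist.

To leading order, stripes have the eigenvalues found in (ii). Spots, for which $z_1^2=z_2^2$, have eigenvalues $2(\alpha_n\pm\beta)z_1^2$. This recovers the criterion of [2, 11]: stripes are stable exactly when $\beta<\alpha_n<0$, and spots exactly when $\alpha_n<-|\beta|$.

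### 3.3 The Legendre eigenfunctions case

Let $\mathcal D=1-x^2$ and $q\ne0$.

**Even degree.** Let $\rho=n(n+1)$ with $n\ge2$ even, so that $\tau_n>0$. Every critical pair has $n/2<\max(i,j)\le n$. All $t_{is}$ are nonnegative, so (6) gives $t_{in}+t_{jn}\ge\tau_n$. By (3),
$$
\langle M_{w_n}z,z\rangle=\langle z^2,w_n\rangle=\sum z_{ij}^2\,\frac{t_{in}+t_{jn}}{\tau_n}\ge|z|^2 .
$$
Thus $M_{w_n}\ge I$. The same inequality shows that $\Pi(z^2)\ne0$ for $z\ne0$, so (17) is vacuous and Theorem 2(c) applies.

**Large eigenvalues.** We show that, for every sufficiently large eigenvalue $\rho$ of $A$,
$$
H(z)\ge c\sqrt\rho\,|z|^4\qquad\text{for all }z\in K.\tag{20}
$$
Let $|z|=1$, and choose an even $s$ with $\sqrt\rho\le s<\sqrt\rho+2$. For large $\rho$ we have $0<\rho_s/\rho-1\le6/\sqrt\rho$. By (12),
$$
r(\rho_s/\rho)\ge\frac{q^2\rho}{36\,\ell}.
$$
Every critical pair satisfies $2\max(i,j)\ge\sqrt{2\rho}-1\ge s$. From (3) and (6),
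$$
\langle z^2,\Phi_{s0}\rangle+\langle z^2,\Phi_{0s}\rangle\ge(2s+1)^{-1/2}.
$$
The terms $(s,0)$ and $(0,s)$ of (11) therefore contribute at least $q^2\rho/\big(72\ell(2s+1)\big)$, which is of order $\sqrt\rho$.

Since $r$ is bounded below, the other terms contribute at least $-C\|z\|_4^4$. By (8) and (4),
$$
\|z\|_4^4\le\Big(\sum|z_{ij}|\,\|\phi_i\|_4\|\phi_j\|_4\Big)^4\le C(\dim K)^2\log^2\rho=o(\sqrt\rho).
$$
This proves (20), and hence (17).

If $\rho=n(n+1)$ with $n$ odd, then $\tau_n=0$, so $\mathcal S$ is empty by (i). The set $\mathcal S$ is also empty if no critical pair has both indices even. Indeed, in that case $\operatorname{tr}M_w=\sum\langle w,\Phi_{ij}^2\rangle=0$ by parity. Theorem 2 now gives the classification.

**Theorem 3.** *Let $\mathcal D=1-x^2$, and assume (T) and $q\ne0$. There is $\bar\rho$, depending only on the kinetics and on $D$, such that the following hold for any multiplicity of $\rho$.*

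*(a) If $\rho=n(n+1)$ with $n\ge2$ even, then for each small $\lambda>0$ there is exactly one stable pattern,*
$$
\mathbf u=\mathbf u_0-\frac{\lambda\sqrt{2n+1}}{q\,\tau_n}\,\big(P_n(x)+P_n(y)\big)\mathbf V+O(\lambda^2).
$$
*All other patterns, including those with $\lambda\le0$, are unstable.*

*(b) If $\rho=n(n+1)\ge\bar\rho$ with $n$ odd, every pattern is unstable.*

*(c) At every eigenvalue $\rho\ge\bar\rho$ of $A$, all conclusions of Theorem 2 hold. In particular, no branch with amplitude of order $|\lambda|^{1/2}$ is stable. If no critical pair has both indices even, every pattern is unstable.*

The exceptional case $q=0$ can also be treated. Apart from its value at $\sigma=1$, the function $r$ is then Lipschitz on bounded intervals. Since $\rho_{2h}/\rho_n=4h^2/n^2+O(1/n)$, equations (7) and (14) give
$$
\alpha_n=\frac4{\pi^2}\,\alpha_{\rm hom}\log n+O(1)\qquad(q=0).\tag{21}
$$
Combining (19), (21) and Theorem 3, *Legendre stripes are unstable for all large $n$, except possibly when $q=\alpha_{\rm hom}=0$.* This includes kinetics with $\mathbf Q=0$ and a saturating cubic term, which select stripes under homogeneous diffusion [2].

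### 3.4 Dependence on the critical wavenumber

We now take $\rho=\rho_n$ and
$$
\mathcal D(x)=(1-x^2)^\gamma g(x),\qquad0\le\gamma<2,\tag{22}
$$
with $g$ smooth and positive on $[-1,1]$. Each $\phi_n$ is chosen positive near $x=1$. Put
$$
k_n=\sqrt{\rho_n},\qquad\sigma_s=\rho_s/\rho_n,\qquad\theta=\frac\gamma{2-\gamma},\qquad
T_j=\sum_{s\ne n}\frac{t_{ns}^2}{(\sigma_s-1)^j}.
$$
We say that $s$ is *near* $n$ if $\frac12\le k_s/k_n\le\frac32$.

Introduce the Liouville variable $\xi=\int_{-1}^x\mathcal D^{-1/2}dx\in[0,L]$ and the weight $m=\sqrt{\mathcal D}/2$, so that $dx/2=m\,d\xi$. From here on, primes denote derivatives in $\xi$. The eigenvalue equation becomes $-(m\phi')'=k^2m\phi$. The function $\psi=\sqrt m\,\phi$ satisfies
$$
-\psi''+W\psi=k^2\psi,\qquad W=\frac{(\sqrt m)''}{\sqrt m}=\frac{\mathcal D_{xx}}4-\frac{\mathcal D_x^2}{16\mathcal D}.
$$

#### Degenerate diffusion: $0<\gamma<2$

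As $\xi\to0$, (22) gives $m\sim m_-\xi^\theta$ with $m_->0$, together with $\xi m'/m\to\theta$ and $W=O(\xi^{-2})$. The same holds at $\xi=L$, with a constant $m_+$. We work on $(0,L/2]$; the other half is treated in the same way.

*Step 1: the boundary layer.* A bounded solution with zero flux at $\xi=0$ is a multiple of $U_k(k\xi)$, where
$$
U_k(y)=1-\int_0^y\!\!\int_0^{y_1}\frac{m(y_2/k)}{m(y_1/k)}\,U_k(y_2)\,dy_2\,dy_1 .
$$
As $k\to\infty$, the kernel converges to $(y_2/y_1)^\theta$, uniformly for bounded $y_1$. By Gronwall's inequality, $U_k$ converges in $C^1[0,Y]$, for every $Y$, to $\Gamma(\nu+1)(2/y)^\nu J_\nu(y)$, where $\nu=(\theta-1)/2$.

We can therefore choose a positive multiple $\Psi_k$ of $\sqrt m\,U_k(k\xi)$ such that
$$
\Psi_k(y/k)\to\mathcal J(y):=\sqrt{\pi y/2}\,J_\nu(y)\ \text{ in }C^1_{\rm loc}(0,\infty),\qquad
|\Psi_k(y/k)|\le C_Y\,y^{\theta/2}\ \text{ on }(0,Y].\tag{23}
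$$
For large $y$ we have $\mathcal J(y)=\cos(y-\pi\theta/4)+O(1/y)$, with the corresponding estimate for the derivative.

*Step 2: the interior.* Put $Z_k=e^{-ik\xi}(\Psi_k-i\Psi_k'/k)$. Then
$$
\Psi_k=\operatorname{Re}(Z_ke^{ik\xi}),\qquad|Z_k'|=\frac{|W\Psi_k|}{k}\le\frac{C|Z_k|}{k\xi^2}.\tag{24}
$$
Gronwall's inequality bounds $Z_k$ on $[1/k,L/2]$, uniformly for large $k$. Integrating (24) from $Y/k$ then shows that
$$
Z_k=e^{-i\pi\theta/4}+O(1/Y)+o(1)\qquad\text{on }[Y/k,L/2],
$$
where $o(1)$ refers to $k\to\infty$ with $Y$ fixed.

On the left half, $\psi_n=\sqrt m\,\phi_n$ is a multiple of $\Psi_{k_n}$. On the right half it is a multiple of the analogous function. The absolute values of the two multipliers have ratio tending to one, because $\psi_n^2+\psi_n'^2/k_n^2$ is continuous at $L/2$. Since $\int_0^{L/2}\Psi_k^2\,d\xi\to L/4$, both tend to $\sqrt{2/L}$. By the oscillation theorem [20, Sec. 14], $\phi_n$ has exactly $n$ zeros, so the left multiplier has sign $(-1)^n$.

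These bounds also give
$$
\|\phi_n\|_4^4=\int_0^L\frac{\psi_n^4}m\,d\xi=O\big(k_n^{\theta-1}+\log k_n\big)=o(k_n^\theta).\tag{25}
$$

*Step 3: spacing of the eigenvalues.* Fix a large $Y$ with $Y-\pi\theta/4\in2\pi\mathbb Z$. By Step 1, the number of zeros of $\phi_n$ within distance $Y/k_n$ of either end is eventually independent of $n$.

Across the remaining interval, the angle $\arg(\psi_n-i\psi_n'/k_n)$ increases by $k_nL-2Y+O(1/Y)$. It crosses $\pi/2+\pi\mathbb Z$ exactly at the zeros, always upwards. At both endpoints it lies within $O(1/Y)+o(1)$ of $\pi\mathbb Z$. Counting zeros shows that $k_nL-n\pi$ equals a constant depending on $Y$, plus $O(1/Y)+o(1)$. Since $Y$ can be arbitrarily large,
$$
k_nL-n\pi\ \text{ converges.}\tag{26}
$$

*Step 4: the triple products.* Let $s$ be near $n$, and write $k=k_n$. We have $t_{ns}=\int_0^L\psi_n^2\psi_s\,m^{-1/2}d\xi$.

On $[Y/k,L/2]$, with $Y\ge2$, insert the representation (24) for each factor. The resulting frequencies are $\pm k_s$ and $\pm(2k\pm k_s)$, all of modulus at least $k/2$. One integration by parts bounds this part of the integral by
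$$
\frac Ck\left[(Y/k)^{-\theta/2}+\int_{Y/k}^{L/2}\big(\xi^{-\theta/2-1}+k^{-1}\xi^{-\theta/2-2}\big)d\xi\right]\le C\,k^{\theta/2-1}\,Y^{-\theta/2}.
$$
Taking $Y=2$ and using (23) on $(0,2/k]$, we obtain
$$
|t_{ns}|\le Ck_n^{\theta/2-1}\qquad\text{for all $s$ near $n$}.\tag{27}
$$

If $s-n$ is fixed, then $k_s/k\to1$. We substitute $\xi=y/k$ on $(0,Y/k]$, let $n\to\infty$, and then let $Y\to\infty$. Adding the contributions of both ends gives
$$
t_{ns}=k_n^{\theta/2-1}\big(h_++(-1)^sh_-+o(1)\big),\qquad
h_\pm=\frac{(2/L)^{3/2}}{\sqrt{m_\pm}}\int_0^\infty\mathcal J(y)^3y^{-\theta/2}dy .\tag{28}
$$
Sonine's formula [21, Sec. 13.46] states that, for $\nu>-\frac12$,
$$
\int_0^\infty J_\nu(y)^3y^{1-\nu}dy=\frac{2^{\nu-1}(\sqrt3/4)^{2\nu-1}}{\sqrt\pi\,\Gamma(\nu+\frac12)} .
$$
Therefore
$$
h_\pm=\frac{(2/L)^{3/2}}{\sqrt{m_\pm}}\;\frac{2\pi}{3\,\Gamma(\theta/2)}\Big(\frac38\Big)^{\theta/2}>0 .\tag{29}
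$$

*Step 5: summation.* By (25), the indices that are not near $n$ contribute $o(k_n^\theta)$ to $T_2$. For $s=n+j$ near $n$, (26) gives $|\sigma_s-1|\ge c|j|/k_n$, and $\sigma_s-1\sim2\pi j/(Lk_n)$ for fixed $j$. By (27), dominated convergence applies. Using $\sum_{j\ne0}j^{-2}=\pi^2/3$ and $\sum_{j\ne0}(-1)^jj^{-2}=-\pi^2/6$, we find
$$
T_2=\frac{L^2}{12}\big(h_+^2+h_-^2-(-1)^nh_+h_-+o(1)\big)k_n^\theta .\tag{30}
$$
Finally, (12), (14), (25) and the Cauchy–Schwarz inequality give
$$
\alpha_n=\frac{2q^2}{\ell}T_2+O\big(\|\phi_n\|_4^4+\|\phi_n\|_4^2\,T_2^{1/2}\big)=\frac{2q^2}{\ell}T_2+o(k_n^\theta).
$$

#### Nondegenerate diffusion: $\gamma=0$

Here the classical Liouville asymptotics give $k_n=n\pi/L+O(1/n)$ and, uniformly in $\xi$,
$$
\big(\phi_n,\ \phi_n'/k_n\big)=\pm\sqrt{\frac2{Lm}}\,\big(\cos k_n\xi,\ -\sin k_n\xi\big)+O(1/n).\tag{31}
$$
Let $E=\frac12(\phi_n^2+\phi_n'^2/k_n^2)$. The eigenvalue equation implies
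$$
A(\phi_n^2)=4k_n^2(\phi_n^2-E),\qquad E'=-\frac{m'}{m}\,\frac{\phi_n'^2}{k_n^2}.
$$
The first identity gives $\langle E,\phi_s\rangle=(1-\sigma_s/4)\,t_{ns}$. The second then gives
$$
\sum_s\sigma_s(1-\sigma_s/4)^2\,t_{ns}^2=k_n^{-2}\|E'\|_2^2=O(n^{-2}).
$$
Thus the measure $\sum_st_{ns}^2\delta_{\sigma_s}$ concentrates at $\sigma=0$ and $\sigma=4$.

To find the two masses, put
$$
\kappa=\frac1{L^2}\int_0^L\frac{d\xi}m=\frac{2\int_{-1}^1\mathcal D^{-1}dx}{\big(\int_{-1}^1\mathcal D^{-1/2}dx\big)^2}.\tag{32}
$$
By (31), the total mass $\|\phi_n\|_4^4$ tends to $3\kappa/2$, and $\sum_s(1-\sigma_s/4)^2t_{ns}^2=\|E\|_2^2$ tends to $\kappa$. The limiting masses at $0$ and $4$ are therefore $\kappa$ and $\kappa/2$.

It remains to control the pole of $r$. For $s$ near $n$,
$$
(1-\sigma_s/4)\,t_{ns}=k_s^{-2}\langle E',\phi_s'\rangle=-\frac1{k_s^2k_n^2}\int_0^Lm'\,\phi_n'^2\,\phi_s'\,d\xi=O(n^{-2}).
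$$
The last estimate uses (31) and one integration by parts, with the same frequencies as in Step 4. By (12), these indices contribute only $O(n^{-2})$ to $\alpha_n$. This completes the proof of the following result.

**Theorem 4.** *Assume (22) and (T), and let $n\to\infty$.*

*(a) If $0<\gamma<2$, then, with $h_\pm$ given by (29),*
$$
\alpha_n=\left[\frac{q^2L^2}{6\ell}\big(h_+^2+h_-^2-(-1)^nh_+h_-\big)+o(1)\right]\Big(\frac{\pi n}L\Big)^{\gamma/(2-\gamma)} .
$$
*If $q\ne0$, then $\alpha_n\to+\infty$. By (19), stripes are then unstable for all large $n$, for any multiplicity.*

*(b) If $\gamma=0$, then $\alpha_n\to\kappa\,\alpha_{\rm hom}$, with $\kappa$ given by (32).*

For the Legendre operator, $L=\pi$, $m_\pm=\frac12$ and $h_\pm^2=8/(3\pi^2)$. Hence
$$
\frac{\alpha_n}{n}\to\frac{4q^2}{3\ell}\quad(n\text{ odd}),\qquad\frac{\alpha_n}{n}\to\frac{4q^2}{9\ell}\quad(n\text{ even}).
$$

In case (b), the Cauchy–Schwarz inequality gives $\kappa\ge1$, with equality only for constant $\mathcal D$. Since $\beta$ does not change, heterogeneity enlarges the limiting spot region of (iii) and shrinks the stripe region.

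In case (a), equation (28) shows that $\tau_n\ne0$ for all large even $n$, and for all large $n$ if $g(1)\neq g(-1)$. If instead $\tau_n=0$, $q\neq0$ and $\dim K=2$, then $\alpha_n>|\beta|$ for large $n$, so $H$ is positive and Theorem 2(b) applies. Table 1 collects the conclusions.

**Table 1.** Stable patterns for $q\ne0$, $\rho=\rho_n$ and small $\lambda>0$.

| Diffusion | Critical mode | $\dim K$ | Stable patterns |
|---|---|---|---|
| Legendre | $n$ even | any | exactly one, the spots (18) |
| Legendre | $n$ odd and large | any | none |
| any satisfying (2) | $\tau_n\ne0$ | 2 | exactly one, the spots (18) |
| (22) with $\gamma>0$ | $\tau_n=0$, $n$ large | 2 | none |
| (22) with $\gamma=0$ | $\tau_n=0$, $n$ large | 2 | stripes if $\beta<\kappa\alpha_{\rm hom}<0$; spots if $\kappa\alpha_{\rm hom}<-\lvert\beta\rvert$ |

## 4 Application to the Schnakenberg system

Let $F=(a-u+u^2v,\ b-u^2v)$ and $D=\operatorname{diag}(d,1)$, with $a>0$ and $0<b-a<(a+b)^3$. Put
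$$
u_0=a+b,\qquad v_0=b/u_0^2,\qquad\omega=\sqrt{2b/u_0}-1,\qquad\epsilon=1-3\omega .
$$
At $d=\omega^2/u_0^2<1$ and $\rho_*=u_0^2/\omega$, we have $\det B(\sigma)=u_0^2(\sigma-1)^2$ and $\operatorname{tr}B(\sigma)<0$. So (T) holds, for instance when $b$ is varied with $a+b$ fixed.

For a perturbation $(\hat u,\hat v)$, the nonlinear terms are $(v_0\hat u^2+2u_0\hat u\hat v+\hat u^2\hat v)(1,-1)^T$. Direct calculation gives
$$
\mathbf V=\begin{pmatrix}1\\-\omega(1+\omega)/u_0^2\end{pmatrix},\qquad
\mathbf V^*=\frac{1}{(1+\omega)(1-d)}\begin{pmatrix}1+\omega\\\omega\end{pmatrix},
$$
$$
-B(\sigma)^{-1}\begin{pmatrix}1\\-1\end{pmatrix}=\frac1{u_0^2(\sigma-1)^2}\begin{pmatrix}\sigma\rho_*\\-1-\sigma\omega\end{pmatrix}.
$$
Substituting into the definition of $q$ and into (9),
$$
q=\frac{\epsilon}{2u_0(1-d)},\qquad
r(\sigma)=\frac1{2\omega u_0^2(1-d)}\left[\frac{(1+\omega)\epsilon^2}{(\sigma-1)^2}+\frac{(1-3\omega^2)\epsilon}{\sigma-1}-2\omega^2\right].\tag{33}
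$$
The quadratic coefficient vanishes exactly on the line $b=8a$. Theorem 3 applies at every other point of the parameter region.

We can also determine how the stripe and spot regions of the two-mode theory depend on the Legendre degree. For odd $n$, (33) shows that $\alpha_n$ has the sign of
$$
(1+\omega)\epsilon^2T_2+(1-3\omega^2)\epsilon\,T_1-2\omega^2T_0 .
$$
The sums $T_j$ do not depend on $(a,b)$. We have $T_2\sim2n/3$ by (30), $T_0\sim6\pi^{-2}\log n$ by (8), and $T_1=O(\log n)$ by (7).

Both regions in (iii) require $\alpha_n<0$. This forces $\epsilon\to0$, hence $\omega\to\frac13$, and then
$$
\left|\,4-3\sqrt{\frac{2b}{a+b}}\,\right|\le\big(1+o(1)\big)\sqrt{\frac{3\log n}{2\pi^2n}} .\tag{34}
$$
The constant is sharp. If the left side is at most a fixed fraction, less than one, of the square root on the right, the same expansions give $\alpha_n<-|\beta|$ for large $n$. As the odd degree grows, both regions thus collapse onto the line $b=8a$.

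The simulations in [11] include the even degree $n=14$, at $b=1$ and $a=0.1$, $0.3$ and $0.375$. These points are assigned there to the regions of stripes, of spots, and of no prediction. By Theorem 3(a), the only stable pattern at onset is the spotted one in all three cases. The simulations were run at a fixed distance from threshold, so they may show states outside the neighbourhood covered by the theorem.

## 5 Discussion

Up to third order, the amplitude equations separate the kinetics from the medium. The kinetics enter through $q$ and $r$, and the medium through its eigenvalues and the triple products of its eigenfunctions.

The behaviour at high wavenumber comes from the double pole of $r$. With nondegenerate diffusion, the square of the critical mode hardly excites the neighbouring modes, and the pole has no effect in the limit. When the diffusion coefficient vanishes at the boundary, to however small an order, a Bessel layer excites these weakly damped modes. Their feedback is always destabilizing, and it eventually dominates every saturating term.

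The results are local in amplitude and in $\lambda$, and the neighbourhood depends on the critical eigenvalue. Where all small patterns are unstable, we have not determined the state that the system reaches. For operators other than Legendre's, the explicit classification in Table 1 assumes two critical modes, although Proposition 1, Theorem 2 and the instability of stripes do not. Removing that assumption would require a substitute for the positivity property (6).
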